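# A short proof of the area-anomaly invariance principle for hidden Markov walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopusanschi and Simon proved that a centred hidden Markov path, rescaled diffusively, converges in every $\alpha$-Hölder rough path topology, $1/3<\alpha<1/2$, to an enhanced Brownian motion with an area drift. We give a short proof under slightly weaker hypotheses. A time change reduces the Hölder bound, path by path, to the i.i.d. case. One polynomial identity then gives both the moment bound and the limit law. No invariance principle, central limit theorem, martingale inequality or renewal estimate is used.

## 1. The theorem

Let $V=\mathbb R^d$ and $x\wedge y=x\otimes y-y\otimes x$. The group $G=G^2(V)$ consists of the pairs $(x,a)$, where $x\in V$ and $a$ is an antisymmetric matrix. Its product is
$$(x,a)(y,b)=(x+y,\ a+b+\tfrac12\,x\wedge y).$$
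We write $0$ for the identity and $\pi_1,\pi_2$ for the two projections. The dilations $\delta_\lambda(x,a)=(\lambda x,\lambda^2a)$ are automorphisms. The Carnot–Carathéodory norm is symmetric and subadditive, and it satisfies
$$\|\delta_\lambda g\|=\lambda\|g\|\quad(\lambda>0),\qquad \|(x,a)\|^4\asymp|x|^4+|a|^2 .$$
It defines the metric $\rho(g,h)=\|g^{-1}h\|$.

For a path $Z$ in $G$ and an interval $I$, put
$$Z_{s,t}=Z_s^{-1}Z_t,\qquad [Z]_{\beta,I}=\sup_{s<t\text{ in }I}\frac{\|Z_{s,t}\|}{(t-s)^\beta},\qquad Z^N_t=\delta_{N^{-1/2}}Z_{Nt}.$$
We omit $I$ when $I=[0,1]$. The quantity $[Z]_{\beta,I}$ is subadditive over adjacent intervals, and
$$[Z^N]_\beta=N^{\beta-1/2}\,[Z]_{\beta,[0,N]}.\tag{1}$$

Let $\mathcal C^\alpha=C^{0,\alpha\text{-Höl}}([0,1],G)$ be the Polish space of geometric rough paths started at $0$. It is the closure of the lifts of smooth paths for the metric $\sup_{s<t}\rho(Z_{s,t},Z'_{s,t})/(t-s)^\alpha$.

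The *enhanced Brownian motion with covariance $C$ and area anomaly $\Gamma$* is
$$\mathbf B_t=\Big(B_t,\ \tfrac12\int_0^tB_s\wedge dB_s+t\,\Gamma\Big),$$
where $B$ is a Brownian motion with covariance matrix $C$, possibly singular.

**The model.** Let $(R_n)_{n\ge0}$ be an irreducible, positive recurrent Markov chain on a countable set $E$, with invariant probability $\nu$. Let $F_n:[0,1]\to G$, $n\ge 0$, be random continuous paths started at $0$. Conditionally on the chain, they are independent, and $F_n$ has a law $\mu_{R_n}$ that depends only on $R_n$. The *hidden Markov path* is their concatenation:
$$X_{n+t}=F_0(1)\cdots F_{n-1}(1)\,F_n(t),\qquad 0\le t\le1 .$$
Fix $o\in E$, and set $T=\inf\{n\ge1:R_n=o\}$ and $m=\mathbb E_oT$.

**Theorem.** *Assume that, for all $p\ge1$ and all $\beta\in(1/3,1/2)$,*
$$\mathbb E_oT^p<\infty,\qquad \mathbb E_\nu\,[F_0]_\beta^{\,p}<\infty,\qquad \mathbb E_\nu\,\pi_1F_0(1)=0.\tag{2}$$
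*Then, for every law of $R_0$ and every $\alpha\in(1/3,1/2)$, the paths $X^N$ converge in law in $\mathcal C^\alpha$ to the enhanced Brownian motion $\mathbf B$ with*
$$C=\frac1m\,\mathbb E_o[\pi_1X_T\otimes\pi_1X_T],\qquad \Gamma=\frac1m\,\mathbb E_o[\pi_2X_T].\tag{3}$$
*These matrices do not depend on $o$.*

This contains Theorem 1.2 of Lopusanschi and Simon [12]. They take $R_0=o$ and impose the stronger condition $\sup_r\sup_\beta\mathbb E_r[F_0]_\beta^p<\infty$.

Their Theorem 1.1 concerns a linearly interpolated walk with steps $y_n\in V$. The signature of that walk is the hidden Markov path with $F_n(t)=(ty_n,0)$. Since then $[F_n]_\beta=|y_n|$, this is also a special case. Their occupation-time formulas for $C$ and $\Gamma$ are derived in Section 5.

## 2. Previous proofs, and what is new

Breuillard, Friz and Huesmann [3] proved Donsker's theorem in Hölder rough path topology for i.i.d. steps. They obtain tightness from a polynomial identity, for which they also refer to Crépel and Raugi [6]. They identify the limit by quoting the central limit theorem on Lie groups, due to Wehn and to Stroock and Varadhan. Chevyrev [4] treats much more general i.i.d. arrays.

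Lopusanschi and Simon [11, 12] cut the chain into i.i.d. excursions, as we shall. In [12] they interpolate the excursion endpoints geodesically and apply the theorem of [3], corrected to allow an area drift. Most of their proof consists in passing from that interpolation back to $X$.

Lopusanschi and Orenshtein [10] adapt this approach, again using [3], to regenerative walks with bounded jumps and finitely many moments. Orenshtein [14] lowers the moment assumptions by working in the weaker $p$-variation topology. He uses a rough Lépingle–Burkholder–Davis–Gundy inequality and the key renewal theorem. For other classes of processes, area corrections have been obtained from martingale approximation and limit theorems for stochastic integrals [1, 7, 9].

The contribution of this note is the proof. It differs from those above in two ways.

1. **A pathwise comparison replaces the renewal analysis.** We run $X$ on a clock that gives each excursion unit duration. Every excursion lasts at least one step, so this only speeds the path up and can only increase its Hölder norm. The new path is a concatenation of i.i.d. pieces at *deterministic* times. The resulting bound also controls the error between the two clocks.

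2. **The identity behind tightness also identifies the limit.** In [3], identity (4) below is used as an upper bound. Its leading coefficient depends only on $C$ and $\Gamma$, and we evaluate that coefficient by applying the identity to $\mathbf B$ itself. This is the classical method of moments; see [5] for its use with rough paths.

The effect on the argument of [12] is as follows.

| Ingredient of [12] | Replacement |
|---|---|
| Corrected rough Donsker theorem, resting on the central limit theorem on Lie groups | The Lemma of Section 4 |
| Geodesic interpolation | Not needed |
| Maximal inequalities at both levels | Not needed |
| Moments of the excursion straddling a given time | Not needed |
| Deviation bounds for the number of renewals | Law of large numbers |
| Five-factor decomposition and case analysis for tightness | Inequality (7) |

Like [12], we assume moments of all orders. We do not recover the finite-moment results of [10, 14].

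## 3. Standard facts

Besides the strong law of large numbers and Prokhorov's theorem, we use the following.

**(a) Kolmogorov's criterion** [8, Appendix A]. Let $0<\beta<\gamma<1$ and $p>1/(\gamma-\beta)$. If a continuous $G$-valued process on $[0,1]$ satisfies $\mathbb E\|Z_{s,t}\|^p\le K|t-s|^{\gamma p}$, then $\mathbb E[Z]_\beta^p\le c(\beta,\gamma,p)K$.

**(b) Compact embedding** [8, Chapter 8]. If $1/3<\alpha<\beta<1/2$ and $M<\infty$, then $\{Z:Z_0=0,\ [Z]_\beta\le M\}$ is a compact subset of $\mathcal C^\alpha$. Laws on $\mathcal C^\alpha$ are determined by their finite-dimensional distributions.

**(c) Method of moments** [2, Sections 29–30]. If all mixed moments of random vectors $U_n$ converge to those of $U$, and $\mathbb Ee^{\varepsilon|U|}<\infty$ for some $\varepsilon>0$, then $U_n\Rightarrow U$.

**(d) Excursions** [13, Chapter 1]. The successive excursions of $R$ from $o$ are i.i.d., with a law that does not depend on the law of $R_0$. The mean number of visits to $r$ during an excursion is $m\nu(r)$.

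**(e) The limit process.** The process $\mathbf B$ has stationary independent increments, and $\mathbf B_t$ has the law of $\delta_{\sqrt t}\mathbf B_1$. Both properties follow from
$$\mathbf B_{s,t}=\Big(B_t-B_s,\ \tfrac12\int_s^t(B_u-B_s)\wedge dB_u+(t-s)\Gamma\Big).$$

Moreover, $\mathbf B_1$ has the exponential moment required in (c). To see this, write $B=C^{1/2}W$ with $W$ standard. The coordinates of $\mathbf B_1$ are affine combinations of the Gaussians $W^i_1$ and the integrals $I=\int_0^1W^i\,dW^j$, $i\ne j$. Conditioning on $W^i$ and using Jensen's inequality gives
$$\mathbb Ee^{\lambda I}=\mathbb E\exp\Big(\frac{\lambda^2}2\int_0^1(W^i_t)^2\,dt\Big)\le\int_0^1(1-\lambda^2t)^{-1/2}\,dt<\infty\qquad(|\lambda|<1).$$
In particular $\mathbf B\in\mathcal C^\alpha$ almost surely, by scaling, (a) and (b).

## 4. Proof of convergence

**Lemma.** *Let $\xi_k=(x_k,a_k)$, $k\ge1$, be i.i.d. elements of $G$ with moments of all orders. Suppose that, for some $m>0$,*
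$$\mathbb Ex_1=0,\qquad \mathbb E[x_1\otimes x_1]=mC,\qquad \mathbb Ea_1=m\Gamma .$$
*Then $S_n=\xi_1\cdots\xi_n$ satisfies*
$$\mathbb E\|S_n\|^p\le K_p\,n^{p/2}\quad\text{for every }p\ge1,\qquad\text{and}\qquad \delta_{(nm)^{-1/2}}S_n\Rightarrow\mathbf B_1 .$$

*Proof.* Give the coordinates of $x$ weight $1$ and those of $a$ weight $2$. For a polynomial $P$ on $G$, define the polynomial
$$DP(g)=\mathbb EP(g\xi_1)-P(g).$$

Let $P$ be homogeneous of weight $w$. Since dilations are automorphisms, $P(gh)=\sum_iP_i(g,h)$, where $P_i$ is homogeneous of weight $i$ in $h$ and of weight $w-i$ in $g$. The first three terms behave as follows.

- $P_0(g,h)=P(g)$, as one sees by taking $h=0$.
- $\mathbb EP_1(g,\xi_1)=0$, because $\mathbb Ex_1=0$.
- $LP(g):=\mathbb EP_2(g,\xi_1)$ depends on the law of $\xi_1$ only through $mC$ and $m\Gamma$, because the monomials of weight $2$ are $x^ix^j$ and $a^{ij}$.

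Thus $DP$ is the sum of $LP$, which has weight $w-2$, and of terms of lower weight. It follows that $D^jP=0$ for $j>w/2$. When $w$ is even, it also follows that $D^{w/2}P$ is the constant $L^{w/2}P$. By independence,
$$\mathbb EP(S_n)=\big((1+D)^nP\big)(0)=\sum_{0\le j\le w/2}\binom nj\,(D^jP)(0).\tag{4}$$
This is $O(n^{w/2})$. Taking $P=(|x|^4+|a|^2)^q$ gives the moment bound for $p=4q$, and hence for every $p$.

By (4), $\mathbb EP(\delta_{(nm)^{-1/2}}S_n)$ converges. The limit is $m^{-w/2}L^{w/2}P/(w/2)!$ for even $w$, and $0$ for odd $w$. It is therefore the same for every sequence $(\xi_k)$ satisfying the hypotheses with the given $m,C,\Gamma$.

By (e), one such sequence is $\xi_k=\mathbf B_{(k-1)m,\,km}$. For this sequence, $\delta_{(nm)^{-1/2}}S_n$ has the law of $\mathbf B_1$ for every $n$. So the common limit is $\mathbb EP(\mathbf B_1)$. Every monomial is homogeneous, so all mixed moments converge, and (c) applies. ∎

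Now fix $1/3<\alpha<\beta<\gamma<1/2$.

### Step 1. Give each excursion unit duration

Let $0\le T_0<T_1<\cdots$ be the times of the visits of $R$ to $o$. Let $\tau:[0,\infty)\to[T_0,\infty)$ be the linear interpolation of $k\mapsto T_k$. For $k\ge1$, put
$$Y=X\circ\tau,\qquad \ell_k=T_k-T_{k-1},\qquad \xi_k=Y_{k-1,k},\qquad H_k=[Y]_{\gamma,[k-1,k]} .$$
By (d) and the conditional independence of the $F_n$, the triples $(\ell_k,\xi_k,H_k)$ are i.i.d. Their law may be computed under $\mathbb P_o$, where $\ell_1=T$ and $\xi_1=X_T$.

Conditioning on the chain and using (d) gives
$$\mathbb E_o\sum_{n<T}\varphi(F_n)=m\,\mathbb E_\nu\,\varphi(F_0)\tag{5}$$
whenever $\varphi$ is nonnegative or $\varphi(F_0)$ is $\mathbb P_\nu$-integrable. Under $\mathbb P_o$ we thus have
$$\|\xi_1\|\le H_1=T^\gamma[X]_{\gamma,[0,T]}\le T^2\max_{n<T}\,[F_n]_\gamma,\qquad \mathbb E_o\max_{n<T}\,[F_n]_\gamma^p\le m\,\mathbb E_\nu[F_0]_\gamma^p .$$
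By (2) and Cauchy–Schwarz, $H_1$ and $\|\xi_1\|$ have moments of all orders. Taking $\varphi(F)=\pi_1F(1)$ in (5) gives $\mathbb E\pi_1\xi_1=0$. So the Lemma applies to $(\xi_k)$, with $C$ and $\Gamma$ as in (3).

### Step 2. Tightness

Fix $p>1/(\gamma-\beta)$. Cut an interval $[u,v]\subset[0,\infty)$ at the first and last integers it contains, if there are any. The Lemma bounds the increment of $Y$ between these integers. At most two pieces remain. Each lies in some $[k-1,k]$ and contributes at most $H_k(v-u)^\gamma$. Hence, with $K$ independent of $u$ and $v$,
$$\mathbb E\|Y_{u,v}\|^p\le K\big((v-u)^{p/2}+(v-u)^{\gamma p}\big).$$
Since $\gamma<1/2$, this gives $\mathbb E\|Y^N_{s,t}\|^p\le2K(t-s)^{\gamma p}$ for $0\le s<t\le1$ and $N\ge1$. By (a),
$$\sup_N\mathbb E\,[Y^N]_\beta^p<\infty.\tag{6}$$

Every $\ell_k$ is at least $1$, so $\tau(v)-\tau(u)\ge v-u$. Therefore
$$[X]_{\beta,[T_0,T_N]}=\sup_{0\le u<v\le N}\frac{\|Y_{u,v}\|}{(\tau(v)-\tau(u))^\beta}\le[Y]_{\beta,[0,N]}.\tag{7}$$
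Together with (1), this yields
$$M_N:=N^{\beta-1/2}\,[X]_{\beta,[0,T_N]}\le[X]_{\beta,[0,T_0]}+[Y^N]_\beta .$$

The first term on the right does not depend on $N$ and is at most $\sum_{n<T_0}[F_n]_\beta$. This sum is almost surely finite by (2), because $T_0<\infty$ and $\nu$ charges every state. By (6), the sequence $(M_N)$ is therefore bounded in probability. Since $T_N\ge N$, we have $[X^N]_\beta\le M_N$. By (b), $(X^N)$ is tight in $\mathcal C^\alpha$.

### Step 3. Finite-dimensional distributions

For $t\in[0,1]$, let $n(t)=\lfloor Nt/m\rfloor$. Since $m\ge1$, both $Nt$ and $T_{n(t)}$ lie in $[0,T_N]$. The strong law gives $T_{n(t)}/N\to t$ almost surely. As $Y_{n(t)}=X_{T_{n(t)}}$, we get
$$\rho\big(X^N_t,\ \delta_{N^{-1/2}}Y_{n(t)}\big)\le M_N\,\big|t-T_{n(t)}/N\big|^\beta\longrightarrow0\quad\text{in probability.}\tag{8}$$

Fix $0=t_0<t_1<\dots<t_q\le1$. The increments
$$\delta_{N^{-1/2}}Y_{n(t_{i-1}),\,n(t_i)}=\delta_{N^{-1/2}}\big(\xi_{n(t_{i-1})+1}\cdots\xi_{n(t_i)}\big),\qquad 1\le i\le q,$$
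are independent, and the $i$-th has $N(t_i-t_{i-1})/m+O(1)$ factors. By the Lemma and (e), they converge jointly in law to $(\mathbf B_{t_{i-1},t_i})_i$. Also $\delta_{N^{-1/2}}Y_0\to0$ almost surely. Taking successive products and using (8), we obtain
$$(X^N_{t_1},\dots,X^N_{t_q})\Rightarrow(\mathbf B_{t_1},\dots,\mathbf B_{t_q}).$$
With Step 2 and Prokhorov's theorem, this proves $X^N\Rightarrow\mathbf B$ in $\mathcal C^\alpha$. ∎

## 5. The coefficients

**Independence of $o$.** We first recall why the return time to any other state $o'$ also has all moments. Under $\mathbb P_o$, let $J$ be the index of the second excursion that visits $o'$. Then $J$ has exponential tails, and $\{J\ge k\}$ is independent of $\ell_k$. Hence
$$\|T_J\|_{L^p}\le\sum_{k\ge1}\|\ell_k\mathbf 1_{\{J\ge k\}}\|_{L^p}=\|T\|_{L^p}\sum_{k\ge1}\mathbb P_o(J\ge k)^{1/p}<\infty .$$
The time between the first two visits to $o'$ has the law of the return time to $o'$, and it is at most $T_J$.

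So Section 4 applies to the same sequence $X^N$ with either $o$ or $o'$ as base point. The two limit laws must coincide. Since $C=\mathbb E[B_1\otimes B_1]$ and $\Gamma=\mathbb E\,\pi_2\mathbf B_1$, the matrices coincide too. This completes the proof of the Theorem. ∎

**Occupation-time formulas.** Write $F_n(1)=(y_n,b_n)$. The group law gives
$$X_T=\Big(\sum_{n<T}y_n,\ \ \sum_{n<T}b_n+\frac12\sum_{n<n'<T}y_n\wedge y_{n'}\Big).$$
Put $f_r=\mathbb E_ry_0$ and
$$\nu_2(r,r')=\frac1m\,\mathbb E_o\,\#\{(n,n'):0\le n<n'<T,\ R_n=r,\ R_{n'}=r'\}.$$
For $n\ne n'$ we have $\mathbb E[y_n\otimes y_{n'}\mid R]=f_{R_n}\otimes f_{R_{n'}}$. Substituting in (3) and using (5) gives the formulas of [12]:
$$C=\mathbb E_\nu[y_0\otimes y_0]+\sum_{r,r'}\nu_2(r,r')\,(f_r\otimes f_{r'}+f_{r'}\otimes f_r),$$
$$\Gamma=\mathbb E_\nu\,b_0+\frac12\sum_{r,r'}\nu_2(r,r')\,f_r\wedge f_{r'}.$$
The sums converge absolutely, because $\sum_{n<T}\|F_n(1)\|\le T\max_{n<T}[F_n]_\gamma$ is square integrable by Step 1.
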